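\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]

\title{Cusps and Cube Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barth and Rams determined the ternary codes of the cuspidal sextic surfaces
$s_1\cdots s_k=s^3$ in $\PP_3(\C)$. We give a short proof of their theorem by
extracting cube roots from the factors $s_i$. The proof treats all types of
these sextics at once, and it works in every degree divisible by three.
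\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note contains a short proof of the main theorem of Barth and Rams in
\cite{BR2}, which describes the codes of certain sextic surfaces with up to
$30$ cusps.

Let $Y\subset\PP_3$ be a surface whose only singularities are cusps
$P_1,\dots,P_n$, that is, points with a local equation $uv=z^3$. On the
minimal resolution $\pi:X\to Y$ each $P_\nu$ is replaced by two curves
$E'_\nu,E''_\nu$. In $H^2(X,\F_3)$ we have the class $h$ of a plane section
and the classes $e_\nu=[E'_\nu-E''_\nu]$. The linear relations among them form
the \emph{extended code}
\[
\EE(Y)=\Big\{(a_0,a_1,\dots,a_n)\in\F_3^{n+1}:\
a_0h+\sum_{\nu=1}^n a_\nu e_\nu=0\Big\}.
\]
The words with $a_0=0$ form the \emph{proper code} $\CC(Y)$. Their supports
are the $3$-divisible sets of cusps.

The surfaces in question have an equation
\[
s_1\cdots s_k-s^3=0 .
\]
Each factor $s_i$ gives a word $w_i\in\EE(Y)$, and the problem is to show that
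these words generate the code. Barth and Rams prove this for sextics, first
for six linear factors \cite[thm.~2.1]{BR2} and then for all types
\cite[thm.~2.2]{BR2}. They use the theorem that a non-empty $3$-divisible set
on a sextic has at least $18$ points \cite[thm.~1.1]{BR1}, which rests on
Riemann--Roch, the Hodge index theorem and Castelnuovo's bound. They deform
the surface with $30$ cusps into one with an involution, permute the six
factors by monodromy, and analyse invariant subcodes of $\Lambda^2(\F_3^6)$.
The other nine types are reached by degeneration. We know of no other proof in
the literature.

Here we need neither a bound for the weights, nor a deformation, nor a
distinction of types. The dimension of $\EE(Y)$ is at most that of
$H^1(V,\F_3)$, where $V$ is the cone over the smooth part of $Y$. The
equations
\[
y_1^3=s_1,\quad\dots,\quad y_k^3=s_k,\qquad y_1\cdots y_k=s
\]
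define a covering of $V$ with group $(\Z/3)^{k-1}$. Up to a subset of
codimension two this covering is a complete intersection with an isolated
singularity, so its first cohomology vanishes. Hence $\dim\EE(Y)\le k-1$, and
the words $w_i$ already span a space of this dimension.

The ingredients have a history. Codes and coverings of singular surfaces were
related by Beauville \cite{Be} for nodes, and by Barth \cite{Ba} and Tan
\cite{T} for cusps. Lemma~\ref{cone} is a variant of Catanese's description of
the extended code by a first homology group \cite{C2}. Extracting roots from
several forms at once is the idea behind B.~Segre's construction of nodal
surfaces (see \cite[\S3]{C1}) and Hirzebruch's Kummer coverings \cite{Hi}.
Complete intersections occur as universal abelian coverings of cones in
Neumann's paper \cite{Neu}. Proposition~\ref{vanishing} is a special case of
Hamm's theorem on links of complete intersections \cite{Ha}; we prove it
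directly, by a known argument with affine open sets (cf.\ Newstead
\cite{New}). Our contribution is the observation that the covering above
determines the code.

\medskip
\emph{Notations and conventions:} We work over $\C$ with the classical
topology. All homology and cohomology groups have coefficients in $\F:=\F_3$.
Numbers of statements in \cite{BR1,BR2} refer to the arXiv versions. Besides
elementary topology we use three textbook facts.

\begin{itemize}
\item[(T1)] Let $L$ be a smooth variety and $\Delta\subset L$ a hypersurface
with irreducible components $\Delta_1,\dots,\Delta_r$. Then the cohomology
sequence of the pair $(L,L\setminus\Delta)$ contains the exact piece
\[
H^1(L\setminus\Delta)\to\F^r\to H^2(L),
\]
where the second map sends the $j$-th basis vector to $[\Delta_j]$
\cite[\S19.1]{F}.
\item[(T2)] (Andreotti--Frankel) A smooth affine variety $U$ of dimension $N$
has $H_q(U)=0$ for $q>N$ \cite[thm.~7.2]{M}.
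\item[(T3)] (Alexander duality) If $K$ is a non-empty proper compact
submanifold of a sphere $\Sigma$ of real dimension $m$, then
$\tilde H^q(K)\cong\tilde H_{m-1-q}(\Sigma\setminus K)$ \cite[VI.8]{Br}.
\end{itemize}

\section{Constructions}

\subsection{The surface and its words}

Let $s_1,\dots,s_k$, $k\ge2$, be forms on $\C^4$ of positive degrees
$d_1,\dots,d_k$, whose sum $d$ is divisible by $3$. Let $s$ be a form of
degree $d/3$. We write $S_1,\dots,S_k,S\subset\PP_3$ for the surfaces defined
by these forms, and $Y$ for the surface
\[
f:=s_1\cdots s_k-s^3=0.
\]

\begin{defi}
The equation $f=0$ is \emph{admissible of type} $d_1,\dots,d_k$ if
\begin{itemize}
\item for $i\ne j$ the surfaces $S_i,S_j,S$ intersect transversally, and none
of their $d_id_jd/3$ common points lies on a further surface $S_m$;
\item $Y$ is smooth outside of all these points.
\end{itemize}
\end{defi}

These are the conditions of \cite[\S1.1, \S2]{BR2}, and we assume them
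throughout. (In \cite[\S2]{BR2} the common points are required to be cusps.
This excludes a further $S_m$, which would produce a triple point.) On $Y$ the
equation $s_i=0$ implies $s=0$. So the points $P_1,\dots,P_n$ of the sets
$S_i\cap S_j\cap S$ are exactly those points of $Y$ where more than one factor
$s_i$ vanishes.

Let $P_\nu\in S_i\cap S_j\cap S$ with $i<j$. In an affine chart the functions
$u=s_i$, $v=\prod_{m\ne i}s_m$, $z=s$ are local coordinates at $P_\nu$, and
$Y$ has the cusp $uv=z^3$ there. It is resolved by blowing up $P_\nu$. In the
chart $u=u'z$, $v=v'z$ the surface $X$ is given by $z=u'v'$, so that
\begin{equation}\label{orders}
u=(u')^2v',\qquad v=u'(v')^2 .
\end{equation}
We let $E'_\nu$ be the curve $u'=0$ and $E''_\nu$ the curve $v'=0$. This is
the labelling of \cite[\S1.3]{BR2}, where the following words are introduced.

\begin{defi}\label{words}
The word $w_i=(a_0,a_1,\dots,a_n)\in\F^{n+1}$ has the entries
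\[
a_0=d_i \bmod 3,\qquad
a_\nu=\left\{\begin{array}{rl}
1&\text{if } P_\nu\in S_i\cap S_j \text{ with } j>i,\\
-1&\text{if } P_\nu\in S_i\cap S_j \text{ with } j<i,\\
0&\text{if } P_\nu\notin S_i.
\end{array}\right.
\]
\end{defi}

Their sum $w_1+\dots+w_k$ is zero. The next lemma is the easy half of the
theorem, and for it we argue essentially as Barth and Rams do.

\begin{lemm}\label{lower}
The words $w_1,\dots,w_{k-1}$ lie in $\EE(Y)$ and are linearly independent.
\end{lemm}

\begin{proof}
Near a smooth point of $Y$ on $S_i$ the function $s_i|Y$ is a unit times
$s^3$. Together with (\ref{orders}) this shows that the divisor of $s_i$ on
$X$ has the form
\[
3D_i+\sum_{P_\nu\in S_i\cap S_j,\ j>i}(2E'_\nu+E''_\nu)
+\sum_{P_\nu\in S_i\cap S_j,\ j<i}(E'_\nu+2E''_\nu)
\]
with some divisor $D_i$. The class of this sum is $d_ih$. Modulo $3$ we have
$[2E'_\nu+E''_\nu]=-e_\nu$ and $[E'_\nu+2E''_\nu]=e_\nu$, hence
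$w_i\in\EE(Y)$. At a cusp on $S_i\cap S_k$, $i<k$, the word $w_i$ is the only
one among $w_1,\dots,w_{k-1}$ with a non-zero entry. So these words are
independent.
\end{proof}

\subsection{The cone}

Let $V\subset\C^4\setminus\{0\}$ be the set of vectors representing smooth
points of $Y$.

\begin{lemm}\label{cone}
We have $\dim\EE(Y)\le\dim H^1(V)$.
\end{lemm}

\begin{proof}
Let $L\subset X\times\C^4$ be the total space of the line bundle
$\pi^*\OO_Y(-1)$. Let $\Delta\subset L$ be the union of the zero section and
of the preimages of the $2n$ curves $E'_\nu,E''_\nu$. The projection to $\C^4$
identifies $L\setminus\Delta$ with $V$. Restriction to the zero section is an
isomorphism $H^2(L)\cong H^2(X)$. It takes the classes of the components of
$\Delta$ to $c_1(L)=-h$, to $[E'_\nu]$ and to $[E''_\nu]$. By (T1) the space
of linear relations among these $2n+1$ classes is a quotient of $H^1(V)$. The
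code $\EE(Y)$ embeds into this space, a word $(a_0,\dots,a_n)$ giving the
relation with the coefficients $-a_0$, $a_\nu$ and $-a_\nu$.
\end{proof}

\subsection{The covering}

Put $N=k+4$. In $\C^N=\C^4\times\C^k$, with coordinates $(x,y)$, let $Z$ be
the set defined by the $k+1$ equations
\begin{equation}\label{Z}
y_1^3=s_1(x),\quad\dots,\quad y_k^3=s_k(x),\qquad y_1\cdots y_k=s(x).
\end{equation}
At each point of $Z^*:=Z\setminus\{0\}$ we have $x\ne0$ and $f(x)=0$. Let
$W\subset Z^*$ be the open subset where $x\in V$. The group
\[
G=\{(\zeta_1,\dots,\zeta_k)\in\C^k:\ \zeta_i^3=1,\ \zeta_1\cdots\zeta_k=1\}
\cong(\Z/3)^{k-1}
\]
acts on $W$ by $y_i\mapsto\zeta_iy_i$.

\begin{prop}\label{cover}
{\bf a)} The projection $W\to V$ is an unramified covering, and $G$ acts
simply transitively on its fibres.

\noindent
{\bf b)} The set $Z^*$ is a complex submanifold of $\C^N\setminus\{0\}$ of
dimension three, and $Z^*\setminus W$ is a closed smooth curve in it.
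\end{prop}

\begin{proof}
a) At a given point of $V$ at most one $s_i$ vanishes. Say $s_2,\dots,s_k$ do
not. Near this point each of them has three holomorphic cube roots. For each
of the $3^{k-1}$ choices of roots $y_2,\dots,y_k$ the last equation in
(\ref{Z}) determines $y_1=s/(y_2\cdots y_k)$, and then $y_1^3=s_1$ follows
from $f=0$. So locally over $V$ the set $W$ consists of $3^{k-1}$ disjoint
sheets, which $G$ permutes simply transitively.

b) By a) the set $W$ is smooth of dimension three. Consider a point of $Z^*$
over a cusp, say with $s_1=s_2=s=0$. Near it the equations $y_m^3=s_m(x)$,
$m\ge3$, express $y_3,\dots,y_k$ as holomorphic functions of $x$ without
zeros. By transversality $s_1$, $s_2$ and $\sigma:=s/(y_3\cdots y_k)$,
together with some fourth function $t$, are local coordinates on $\C^4$. The
three remaining equations
\[
s_1=y_1^3,\qquad s_2=y_2^3,\qquad \sigma=y_1y_2
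\]
describe a graph over $(y_1,y_2,t)$-space. In this graph $Z^*\setminus W$ is
the curve $y_1=y_2=0$.
\end{proof}

\section{Codes}

\subsection{The general case}

The last equation in (\ref{Z}) has made the equation $f=0$ superfluous. So the
threefold $Z\subset\C^N$ is cut out by only $N-3$ equations. This restricts
its topology.

\begin{lemm}\label{affine}
Let $g_1,\dots,g_c$, $c\ge1$, be polynomials on $\C^N$, and let $U$ be the
union of the sets $\{g_i\ne0\}$. Then $H_q(U)=0$ for $q\ge N+c$.
\end{lemm}

\begin{proof}
For $c=1$ this is (T2). For $c>1$ write $U=A\cup B$, with $A$ the union of the
first $c-1$ sets and $B$ the last one. Then $A\cap B$ is the union of the
$c-1$ sets $\{g_ig_c\ne0\}$, $i<c$. By induction on $c$, the outer terms of
the Mayer--Vietoris sequence
\[
H_q(A)\oplus H_q(B)\to H_q(U)\to H_{q-1}(A\cap B)
\]
vanish for $q\ge N+c$.
\end{proof}

\begin{prop}\label{vanishing}
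The manifold $Z^*$ is connected and $H^1(Z^*)=0$.
\end{prop}

\begin{proof}
The positive real numbers $\lambda$ act on $\C^N$ by $x\mapsto\lambda^3x$,
$y_i\mapsto\lambda^{d_i}y_i$, preserving $Z$. Each orbit other than $\{0\}$
meets the unit sphere $\Sigma\subset\C^N$ exactly once, and transversally. So
$K=Z\cap\Sigma$ is a compact submanifold of $\Sigma$, and
\[
Z^*\cong K\times\R,\qquad \C^N\setminus Z\cong(\Sigma\setminus K)\times\R .
\]
For $q=0,1$ duality (T3) gives
\[
\tilde H^q(Z^*)\cong H_{2N-2-q}(\C^N\setminus Z).
\]
Since $2N-2-q\ge2N-3$, this group vanishes by lemma~\ref{affine} with $c=N-3$.
\end{proof}

Now we can determine the code.

\begin{theo}\label{main}
Let $Y$ have an admissible equation of type $d_1,\dots,d_k$. Then the words
$w_1,\dots,w_{k-1}$ form a basis of the extended code $\EE(Y)$.
\end{theo}

\begin{proof}
By prop.~\ref{cover}~b) we obtain $W$ from $Z^*$ by removing a closed
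submanifold of real codimension four. Paths and homotopies of paths in general
position miss such a submanifold, so its removal affects neither connectedness
nor the fundamental group. By prop.~\ref{vanishing}, therefore, $W$ is
connected and
\[
\Hom(\pi_1(W),\F)=H^1(Z^*)=0 .
\]
By prop.~\ref{cover}~a) then $V$ is connected too, and there is an exact
sequence
\[
1\to\pi_1(W)\to\pi_1(V)\to G\to1 .
\]
Every homomorphism $\pi_1(V)\to\F$ vanishes on $\pi_1(W)$. Hence
$H^1(V)=\Hom(G,\F)$ has dimension $k-1$. Lemma~\ref{cone} gives
$\dim\EE(Y)\le k-1$, and the $k-1$ independent words of lemma~\ref{lower} are
a basis.
\end{proof}

The proper code $\CC(Y)$ thus consists of the words $\sum b_iw_i$ with
$\sum b_id_i=0$ in $\F$. Its dimension is $k-1$ if all $d_i$ are divisible by
$3$, and $k-2$ otherwise.

\subsection{Sextics}

For the type $1,1,1,1,1,1$ theorem~\ref{main} is the main result
\cite[thm.~2.1]{BR2}, and for arbitrary partitions of $6$ it is
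\cite[thm.~2.2]{BR2}.\footnote{Those theorems refer to a table listing the
words $w_1,\dots,w_{k-1}$ of \cite[\S1.3]{BR2}, i.e.\ of
definition~\ref{words}. In the arXiv version the table has a few misprints.
The entry $i_0$ should be $2$ in $w_2$ for type $1,2,3$ and in both words for
type $2,2,2$. The four entries $2$ of the last row belong in the columns
$15,25,35,45$.} The dimensions are as follows.
\[
\begin{array}{c|cccccccccc}
\text{type}&15&24&33&114&123&222&1113&1122&11112&111111\\ \hline
n&10&16&18&18&22&24&24&26&28&30\\
\dim\EE(Y)&1&1&1&2&2&2&3&3&4&5\\
\dim\CC(Y)&0&0&1&1&1&1&2&2&3&4
\end{array}
\]
In particular $\dim\EE(Y)$ separates the two types with $18$ cusps, and also
the two types with $24$ cusps, as observed in \cite[thm.~2.3]{BR2}.

\subsection{30 cusps}

As an illustration we write out the covering for six planes without a common
point. After renumbering we may take $s_1,\dots,s_4$ as the coordinates on
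$\C^4$ and eliminate them from (\ref{Z}). Then $Z$ is the cone over the smooth
surface $\tilde Y\subset\PP_5$ cut out by two cubics and a sextic:
\[
y_5^3=s_5(y_1^3,\dots,y_4^3),\qquad
y_6^3=s_6(y_1^3,\dots,y_4^3),\qquad
y_1\cdots y_6=s(y_1^3,\dots,y_4^3).
\]
The group $G$ contains the three scalars $(\zeta,\dots,\zeta)$. Its quotient
by them has order $81$ and acts on $\tilde Y$ with orbit space $Y$. Over each
of the $30$ cusps there are $27$ points of $\tilde Y$. The $3^5$ words
$\sum b_iw_i$ of the extended code correspond to the $3^5$ characters by which
$G$ acts on the monomials $y_1^{b_1}\cdots y_6^{b_6}$.

\end{document}
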